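\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,mathrsfs}

\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]

\newenvironment{proof}[1][Proof]{\smallskip\noindent{\bf #1.}\rm}{\hspace*{\fill} $\Box$\medskip}

\newcommand{\res}{\operatorname*{res}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bL}{\mathbb L}
\newcommand{\Id}{\mathscr I}

\title{Spectral data of Dirac operators on a finite interval:\\
a short proof of the Mykytyuk--Puyda theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Mykytyuk and Puyda characterized the eigenvalues and norming matrices of
self-adjoint Dirac operators on $(0,1)$ with square-summable $r\times r$
matrix potentials. We give a short self-contained proof of their theorem. The
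asymptotics of the spectral data are read off from the Hilbert--Schmidt
property of the transformation kernel, and the rank condition is identified as
the vanishing of a Fredholm index. The potential is obtained from a linear
Volterra equation, directly in $L_2$. No zeros of entire functions are counted,
and no kernel is differentiated or approximated by smooth ones. The same
argument gives uniqueness and Krein's reconstruction formula.
\end{abstract}

\section{Introduction}

The inverse spectral theory of Dirac operators goes back to M.~Krein
\cite{Krein} and to M.~Gasymov and B.~Levitan \cite{GL}. On a finite interval,
the spectral data for scalar potentials in $L_p$ were described in \cite{AHM}.
For matrix potentials in $L_2$ this was done by Ya.~Mykytyuk and D.~Puyda
\cite{MP}, who adapted the treatment of Sturm--Liouville operators in
\cite{MT}. Their proof uses a theorem on the zeros of matrix sine-type
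functions, a separate estimate of the norming matrices, and three lemmas on
systems of projectors. It derives the differential equation for smooth
accelerants first, and reaches the general case through the continuity of three
nonlinear mappings.

Later work has extended these results. Puyda \cite{P} covered potentials in
$L_p$, using Rouch\'e's theorem, contour integrals and a vector version of
Kadec's theorem. The correspondence between accelerants and potentials was
studied further in \cite{MP2}; see also the notes \cite{D}. A.~Sakhnovich
\cite{S1,S2} recovered locally square-summable potentials from Weyl and
spectral functions; the method of \cite{S1} rests on a similarity theorem for
triangular operators. For matrix Sturm--Liouville operators, N.~Bondarenko
\cite{B} obtained a related characterization by combining Riesz bases with the
method of spectral mappings and a smooth approximation of the potential.

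The purpose of this paper is to prove the theorem of \cite{MP} in full by a
shorter and more elementary argument. Apart from basic facts on Hilbert--Schmidt
operators and linear differential equations, we use two textbook results
\cite{Kato}. The first is the Kato--Rellich theorem: a symmetric perturbation
with relative bound less than $1$ preserves self-adjointness and the domain.
The second is that a compact perturbation preserves the Fredholm property and
the index.

\subsection{Setting of the problem}

Let $M_r$ be the algebra of complex $r\times r$ matrices, with unit $I$, and let
$\mathfrak Q:=L_2((0,1),M_r)$. For $q\in\mathfrak Q$ put
$$
\mathfrak t_q:=\vartheta\frac d{dx}+\begin{pmatrix}0&q\\q^*&0\end{pmatrix},
\qquad \vartheta:=\frac1i\begin{pmatrix}I&0\\0&-I\end{pmatrix}.
$$
The Dirac operator $T_q$ acts in $L_2((0,1),\mathbb C^{2r})$ as $\mathfrak t_q$
on those $y=(y_1,y_2)^\top\in W_2^1$ for which $y_1(0)=y_2(0)$ and
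$y_1(1)=y_2(1)$. It is self-adjoint with discrete spectrum. Its distinct
eigenvalues $\lambda_j(q)$, $j\in\mathbb Z$, are numbered increasingly, with
$\lambda_0(q)\le0<\lambda_1(q)$.

Set $a:=2^{-1/2}(I,\,-I)$. Let $\varphi(\cdot,\lambda)$ and
$\psi(\cdot,\lambda)$ be the $2r\times r$ solutions of
$\mathfrak t_qy=\lambda y$ with $\varphi(0,\lambda)=\vartheta a^*$ and
$\psi(0,\lambda)=a^*$. The \emph{Weyl--Titchmarsh function} and the
\emph{norming matrices} are
$$
m_q(\lambda):=-\bigl(a\varphi(1,\lambda)\bigr)^{-1}a\psi(1,\lambda),
\qquad \alpha_j(q):=-\res_{\lambda=\lambda_j(q)}m_q(\lambda).
$$
The \emph{spectral data} of $T_q$ are
$\mathfrak a_q:=((\lambda_j(q),\alpha_j(q)))_{j\in\mathbb Z}$. The problem is to
describe $\mathfrak A:=\{\mathfrak a_q\mid q\in\mathfrak Q\}$ and to recover $q$
from $\mathfrak a_q$.

\subsection{Main results}

Throughout, $\mathfrak a=((\lambda_j,\alpha_j))_{j\in\mathbb Z}$ denotes a
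sequence in which the $\lambda_j$ are real and strictly increasing,
$\lambda_0\le0<\lambda_1$, and the $\alpha_j\in M_r$ are non-negative and
non-zero. We write $\Delta_n:=(\pi n-\frac\pi2,\pi n+\frac\pi2]$ and
$\bL:=L_2((-1,1),\mathbb C^r)$. The four theorems below are due to Mykytyuk and
Puyda \cite{MP}; the contribution of this paper is the proof. The main one is
the first.

\begin{theorem}\label{Th1}
A sequence $\mathfrak a$ lies in $\mathfrak A$ if and only if
\begin{itemize}
\item[$(A_1)$]
$\sup\limits_{n}\sum\limits_{\lambda_j\in\Delta_n}1<\infty$, \
$\sum\limits_{n}\sum\limits_{\lambda_j\in\Delta_n}|\lambda_j-\pi n|^2<\infty$, \
$\sum\limits_{n}\bigl\|I-\sum\limits_{\lambda_j\in\Delta_n}\alpha_j\bigr\|^2<\infty$;
\item[$(A_2)$]
$\sum\limits_{|n|\le N}\sum\limits_{\lambda_j\in\Delta_n}\rank\alpha_j=(2N+1)r$
for all sufficiently large $N$;
\item[$(A_3)$] the functions $e^{i\lambda_jt}d$, where $j\in\mathbb Z$ and
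$d\in\Ran\alpha_j$, span a dense subspace of $\bL$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{Th2}
Different potentials in $\mathfrak Q$ have different spectral data.
\end{theorem}

A function $H\in L_2((-1,1),M_r)$ is called an \emph{accelerant} if, for each
$b\in(0,1]$, the equation $f(x)+\int_0^bH(x-t)f(t)\,dt=0$ has no non-zero
solution in $L_2((0,b),\mathbb C^r)$.

\begin{theorem}\label{Th3}
Under $(A_1)$, the series
\begin{equation}\label{H}
H(x):=\sum_{n\in\mathbb Z}\Bigl(\sum_{\lambda_j\in\Delta_n}
e^{2i\lambda_jx}\alpha_j-e^{2\pi inx}I\Bigr)
\end{equation}
converges in $L_2((-1,1),M_r)$, and $H(-x)=H(x)^*$. Under $(A_1)$ and $(A_3)$,
the function $H$ is an accelerant.
\end{theorem}

\begin{theorem}\label{Th4}
Let $\mathfrak a=\mathfrak a_q$ and let $H$ be given by \eqref{H}. For each
$x\in(0,1]$ the Krein equation
\begin{equation}\label{Krein}
R(x,t)+H(x-t)+\int_0^xR(x,s)H(s-t)\,ds=0,\qquad 0\le t\le x,
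\end{equation}
has a unique solution $R(x,\cdot)\in L_2((0,x),M_r)$, and $q(x)=iR(x,0)$ a.e.
Here $R(x,0)$ is the value prescribed by \eqref{Krein} at $t=0$.
\end{theorem}

Both directions of Theorem~\ref{Th1} come from one identity,
$$
Y=XE.
$$
Here $E$ maps the standard basis of $\ell_2$ to the exponentials determined by
$\mathfrak a$, the operator $X$ is the transformation operator, and $Y$ maps the
standard basis to an orthonormal basis of eigenfunctions. In the direct problem
$Y$ is unitary and $X$ is the identity plus a Hilbert--Schmidt operator, and
this forces $(A_1)$--$(A_3)$. In the inverse problem $E$ is given, and we find
the potential for which $XE$ is unitary.

Several ingredients are borrowed. The Gelfand--Levitan equation and its link
with triangular factorization are classical \cite{GL,GK}. Riesz bases of vector
exponentials or trigonometric functions appear in this context in \cite{P,B},
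and Lemma~\ref{LE} is a variant of Bari's theorem on quadratically close
systems. Identity \eqref{Schur} is an integrated form of the continuous Schur
recursion used in layer stripping \cite{BLK}. The convergence proof for
\eqref{H} and the verification of the boundary condition in
Subsection~\ref{suff} follow \cite{MP}. The two steps that we have not seen
elsewhere are the derivation of $(A_1)$ in Subsection~\ref{nec} and the
construction of the potential from the linear equation \eqref{Volt}.

\section{Direct spectral analysis}

In this section we construct the operators $X$ and $E$ and prove that
$(A_1)$--$(A_3)$ are necessary. The space $G$ of triangular kernels and its
elementary properties are described in Appendix~\ref{app}. The identity
operator of $\bL$ is denoted by $\Id$.

\subsection{The operator $T_q$ on the doubled interval}

We identify $y=(y_1,y_2)^\top$ with the function $f\in\bL$ given by
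$f(x)=y_1(x)$, $f(-x)=y_2(x)$ for $x\in(0,1)$. This identification is unitary,
and it turns $T_q$ into the operator
$$
(\ell_Qf)(x):=-if'(x)+Q(x)f(-x),\qquad f\in W_2^1(-1,1),\quad f(1)=f(-1),
$$
where $Q(x)=q(x)$ and $Q(-x)=q(x)^*$ for $x\in(0,1)$. We shall consider $\ell_Q$
for every $Q\in L_2((-1,1),M_r)$, and call $Q$ \emph{symmetric} if
$Q(-x)=Q(x)^*$ a.e. Thus the symmetric $Q$ are exactly those that come from
$\mathfrak Q$. For them, integration by parts gives
\begin{equation}\label{Green}
(\ell_Qf,g)-(f,\ell_Qg)=-i\,g^*f\big|_{-1}^1,\qquad f,g\in W_2^1(-1,1).
\end{equation}
Since $\|Qf(-\,\cdot)\|\le\|Q\|_{L_2}\max|f|\le\varepsilon\|f'\|+C_\varepsilon\|f\|$
for every $\varepsilon>0$, the Kato--Rellich theorem shows that $T_q$ is
self-adjoint. Its domain is compactly embedded in $\bL$, so its resolvent is
compact.

For $Q\in L_2((-1,1),M_r)$ and a kernel $F$ on $[-1,1]\times\mathbb R$ put
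\begin{align*}
K_Q^0(x,t)&:=-\tfrac i2\sgn x\;Q\bigl(\tfrac{x-t}2\bigr)
\quad\text{if }|t|<|x|,\qquad K_Q^0(x,t):=0\quad\text{otherwise},\\
(V_QF)(x,t)&:=-i\int_0^xQ(s)F(-s,t-x+s)\,ds.
\end{align*}
The substitution $t=x-2s$ shows that, for scalar or matrix $g\in L_2(-1,1)$,
\begin{equation}\label{K0}
\int K_Q^0(x,t)g(t)\,dt=-i\int_0^xQ(s)g(x-2s)\,ds.
\end{equation}
We also write $e_\lambda(x):=2^{-1/2}e^{i\lambda x}$.

\begin{lemma}\label{LX}
Let $Q\in L_2((-1,1),M_r)$. The equation
\begin{equation}\label{KQ}
K=K_Q^0+V_QK
\end{equation}
has a unique solution $K_Q\in G$. The operator $X_Q:=\Id+\mathscr K_Q$ is
invertible, and $X_Q^{-1}-\Id$ is Hilbert--Schmidt. For $\lambda\in\mathbb C$
and $v\in\mathbb C^r$, the function
\begin{equation}\label{sol}
f(x)=(X_Qe_\lambda v)(x)=e_\lambda(x)v+\int K_Q(x,t)e_\lambda(t)v\,dt
\end{equation}
is the unique solution in $W_2^1(-1,1)$ of $\ell_Qf=\lambda f$,
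$\sqrt2f(0)=v$.
\end{lemma}

\begin{proof}
Translations are isometric and strongly continuous in $L_2(\mathbb R)$.
Moreover, if $s$ lies between $0$ and $x$ and $|t-x+s|\le|s|$, then
$|t|\le|x|$. Hence $K_Q^0\in G$ and $V_QG\subset G$. By Minkowski's inequality,
$$
\max_{|x|\le b}\|(V_QF)(x,\cdot)\|_{L_2}\le
\int_0^b\bigl(\|Q(s)\|+\|Q(-s)\|\bigr)\max_{|x|\le s}\|F(x,\cdot)\|_{L_2}\,ds.
$$
Iteration gives $\|V_Q^n\|\le\|Q\|_{L_1}^n/n!$, so \eqref{KQ} is uniquely
solvable. The claims about $X_Q^{-1}$ follow from Lemma~\ref{LV}.

Multiply \eqref{KQ} by $e_\lambda(t)v$, integrate in $t$, and use \eqref{K0}.
The function \eqref{sol} is then seen to satisfy
$$
f(x)=e_\lambda(x)v-i\int_0^xe^{i\lambda(x-s)}Q(s)f(-s)\,ds,
$$
which is the integral form of the Cauchy problem. That problem is a linear
system with summable coefficients for $(f(x),f(-x))$ on $(0,1)$, so its
solution is unique.
\end{proof}

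The next lemma expresses the norming matrices through eigenfunctions.

\begin{lemma}\label{LN}
Let $(f_k)$ be any orthonormal basis of $\bL$ with $T_qf_k=\nu_kf_k$, and put
$v_k:=\sqrt2f_k(0)$. Then $f_k=X_Qe_{\nu_k}v_k$. For each eigenvalue
$\lambda_j=\lambda_j(q)$, the vectors $v_k$ with $\nu_k=\lambda_j$ are linearly
independent, and
$$
\alpha_j(q)=\sum_{\nu_k=\lambda_j}v_kv_k^*.
$$
\end{lemma}

\begin{proof}
The formula for $f_k$ follows from Lemma~\ref{LX}, and it implies the linear
independence. On the doubled interval, $\varphi(\cdot,\lambda)$ becomes the
$r\times r$ matrix function $-iX_Qe_\lambda I$.

If $\lambda$ is not an eigenvalue, then $a\varphi(1,\lambda)$ is invertible.
The function $\Psi:=\psi+\varphi\,m_q(\lambda)$, transferred to $(-1,1)$, solves
$\ell_Q\Psi=\lambda\Psi$ away from $0$ and satisfies
$$
\Psi(1)=\Psi(-1),\qquad\Psi(+0)-\Psi(-0)=\sqrt2\,I.
$$
Integrating by parts over $(-1,0)$ and $(0,1)$, we get
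$(\lambda-\nu_k)\int f_k^*\Psi\,dx=iv_k^*$. Therefore, in $L_2$,
$$
\psi(\cdot,\lambda)-iX_Qe_\lambda m_q(\lambda)
=\sum_k\frac{if_kv_k^*}{\lambda-\nu_k}.
$$
Apply $X_Q^{-1}$, multiply by $\lambda-\lambda_j$, and let
$\lambda\to\lambda_j$. Both $\psi$ and the part of the orthogonal series with
$\nu_k\ne\lambda_j$ stay bounded. Hence
$(\lambda-\lambda_j)m_q(\lambda)\to-\sum_{\nu_k=\lambda_j}v_kv_k^*$.
\end{proof}

\subsection{The system of exponentials}

Given any $\mathfrak a$, repeat each $\lambda_j$ exactly $\rank\alpha_j$ times to
obtain a sequence $(\nu_k)$. Write
$\alpha_j=\sum_{\nu_k=\lambda_j}v_kv_k^*$; the vectors in this sum then form a
basis of $\Ran\alpha_j$. Put
$$
J_n:=\{k\mid\nu_k\in\Delta_n\},\qquad d_n:=\#J_n,\qquad
B_n:=\sum_{k\in J_n}v_kv_k^*,
$$
and $\delta_k:=\nu_k-\pi n$ for $k\in J_n$. Since $1\le\rank\alpha_j\le r$,
condition $(A_1)$ is equivalent to
\begin{equation}\label{A1}
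\sup_nd_n<\infty,\qquad\sum_k\delta_k^2<\infty,\qquad
\sum_n\|B_n-I\|^2<\infty.
\end{equation}

Let $(\epsilon_k)$ be the standard basis of $\ell_2$. Define operators $E$ and
$W$ with values in $\bL$, at first on finitely supported sequences, by
$$
E\epsilon_k:=e_{\nu_k}v_k,\qquad W\epsilon_k:=e_{\pi n}v_k\quad(k\in J_n).
$$
As $\|e_{\nu_k}-e_{\pi n}\|\le|\delta_k|$, we have
\begin{equation}\label{EW}
\sum_k\|(E-W)\epsilon_k\|^2\le\sum_k\delta_k^2|v_k|^2.
\end{equation}
With respect to the orthogonal decomposition
$\bL=\bigoplus_ne_{\pi n}\mathbb C^r$, the operator $W$ is block diagonal:
\begin{equation}\label{W}
W=\bigoplus_nW_n,\qquad W_n:\mathbb C^{d_n}\to\mathbb C^r,\qquad
W_nW_n^*=B_n,
\end{equation}
where $W_n$ is the matrix with columns $v_k$, $k\in J_n$.

\begin{lemma}\label{LE}
Assume $(A_1)$. Then $E$ is bounded, and it is invertible if and only if
$(A_2)$ and $(A_3)$ hold.
\end{lemma}

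\begin{proof}
The $B_n$ are bounded, hence so are the $v_k$ and the operator $W$. By
\eqref{EW}, $E-W$ is compact.

For large $|n|$ we have $B_n\ge\frac12I$. For these $n$ the matrices $W_n$ have
uniformly bounded right inverses $W_n^*B_n^{-1}$, and
$\dim\ker W_n=d_n-r\ge0$. So $W$ has closed range of finite codimension. It is
Fredholm exactly when $d_n=r$ for large $|n|$, and then its index is
$\sum_n(d_n-r)$. Since the terms of this sum are eventually non-negative,
$(A_2)$ says precisely that $W$, or equivalently $E$, is Fredholm of index zero.
Such an operator is invertible if and only if its range is dense, and for $E$
this is $(A_3)$.
\end{proof}

\begin{lemma}\label{LB}
If $E$ is bounded, $Q\in L_2((-1,1),M_r)$ and $f_k=X_Qe_{\nu_k}v_k$, then
\begin{equation}\label{ends}
\sum_k\bigl|\sqrt2f_k(\pm1)-e^{\pm i\nu_k}v_k\bigr|^2<\infty.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{sol}, the $k$th difference equals
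$\sqrt2\int K_Q(\pm1,t)(E\epsilon_k)(t)\,dt$. This is the image of $\epsilon_k$
under a bounded operator from $\ell_2$ to $\mathbb C^r$, and every such operator
is Hilbert--Schmidt.
\end{proof}

\subsection{Necessity of the conditions $(A_1)$--$(A_3)$}\label{nec}

Let $\mathfrak a=\mathfrak a_q$. Take $f_k,\nu_k,v_k$ as in Lemma~\ref{LN}, and
define a unitary operator $Y:\ell_2\to\bL$ by $Y\epsilon_k:=f_k$. Then
\begin{equation}\label{XEY}
E=X_Q^{-1}Y.
\end{equation}
Thus $E$ is bounded and invertible, and $E-Y$ is Hilbert--Schmidt. In
particular, the numbers $|v_k|=\|E\epsilon_k\|$ are bounded and bounded away
from zero.

Since $f_k(1)=f_k(-1)$, Lemma~\ref{LB} gives $\sum_k\sin^2\nu_k<\infty$. As
$|\delta_k|\le\frac\pi2|\sin\nu_k|$, we obtain $\sum_k\delta_k^2<\infty$.

By \eqref{EW}, the operator $W-Y$ is now Hilbert--Schmidt, and hence so is
$WW^*-\Id$. By \eqref{W}, this means that $\sum_n\|B_n-I\|^2<\infty$. (In
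particular, the spectrum is unbounded in both directions, as our numbering
presupposes.) Finally, $d_n\inf_k|v_k|^2\le\tr B_n$, so the $d_n$ are bounded.

This proves \eqref{A1}, that is, $(A_1)$. Since $E$ is invertible,
Lemma~\ref{LE} yields $(A_2)$ and $(A_3)$.\hspace*{\fill}$\Box$

\section{Inverse spectral problem}

We now start from $\mathfrak a$ and look for $Q$ such that $X_QE$ is unitary. We
first compute $EE^*$.

\subsection{The accelerant: proof of Theorem \ref{Th3}}

Assume $(A_1)$. By Taylor's formula, the $n$th term of \eqref{H} is
$$
e^{2\pi inx}(B_n-I)+2ixe^{2\pi inx}\sum_{k\in J_n}\delta_kv_kv_k^*
+O\Bigl(\sum_{k\in J_n}\delta_k^2\Bigr),
$$
uniformly for $|x|\le1$ and $n\in\mathbb Z$. By \eqref{A1}, the first two
summands give Fourier series with square-summable coefficients, the second
multiplied by $2ix$. The remainders are absolutely summable. So \eqref{H}
converges in $L_2$, and $H(-x)=H(x)^*$ holds term by term.

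Put $h(u):=\frac12H(u/2)$ for $|u|<2$ and $h(u):=0$ otherwise. The operator
$EE^*$ is the strong sum of the operators with kernels
$\frac12e^{i\nu_k(x-t)}v_kv_k^*$, and $\Id$ is the strong sum of those with
kernels $\frac12e^{i\pi n(x-t)}I$. Subtracting, we get
\begin{equation}\label{S}
EE^*=S,\qquad\text{where}\quad(Sf)(x):=f(x)+\int_{-1}^1h(x-t)f(t)\,dt.
\end{equation}
If $(A_3)$ holds, then $(Sf,f)=\|E^*f\|^2>0$ for all $f\ne0$. The compression of
$S$ to $(-b,b)$ is therefore injective. The change of variable $t\mapsto2t-b$
turns this into the statement that $H$ is an accelerant.
\hspace*{\fill}$\Box$

\subsection{Factorization of $S$}

In this subsection $h$ is any function in $L_2(\mathbb R,M_r)$ such that
$h(-u)=h(u)^*$ and the operator $S$ defined in \eqref{S} is positive and
invertible. For $L\in G$ set
$$
\rho_L(x,t):=h(x-t)+\int L(x,u)h(u-t)\,du,\qquad|x|\le1,\quad t\in\mathbb R.
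$$
By the Cauchy--Schwarz inequality, the integral is a bounded continuous
function of $(x,t)$. The \emph{Gelfand--Levitan equation} for $L$ is
\begin{equation}\label{GL}
L(x,t)+\rho_L(x,t)=0,\qquad|t|<|x|,
\end{equation}
understood for each $x$ and almost all $t$.

\begin{lemma}\label{LGL}
Equation \eqref{GL} has a unique solution $K\in G$, and
\begin{equation}\label{sym}
\rho_K(x,-x)^*=\rho_K(-x,x)\quad\text{a.e.}
\end{equation}
A kernel $L\in G$ satisfies $(\Id+\mathscr L)S(\Id+\mathscr L)^*=\Id$ if and only
if $L=K$.
\end{lemma}

\begin{proof}
Let $\chi_x$ be the indicator of $(-|x|,|x|)$. Put
$S_x:=\chi_xS\chi_x+(1-\chi_x)$ and $b_x(t):=\chi_x(t)h(t-x)$, and regard $b_x$
as an operator from $\mathbb C^r$ to $\bL$. The operators $S_x=S_{-x}$ are
positive and invertible. Since $S-\Id$ is Hilbert--Schmidt, they depend
continuously on $x$ in norm; so does $b_x$. For fixed $x$, the adjoint of
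\eqref{GL} reads $S_xL(x,\cdot)^*=-b_x$. Its unique solution
$K(x,\cdot)^*=-S_x^{-1}b_x$ defines an element of $G$, and
$$
\rho_K(x,-x)=h(2x)-b_x^*S_x^{-1}b_{-x}.
$$
This gives \eqref{sym}.

The operator $(\Id+\mathscr L)S-\Id$ has kernel $L+\rho_L$. So it is upper
triangular if and only if \eqref{GL} holds for almost all $x$, that is, if and
only if $L=K$. By Lemma~\ref{LV}, both $(\Id+\mathscr L)^*$ and its inverse
differ from $\Id$ by upper triangular operators. Hence $L=K$ if and only if
$(\Id+\mathscr L)S(\Id+\mathscr L)^*-\Id$ is upper triangular. This operator is
self-adjoint, so it is upper triangular only when it is zero.
\end{proof}

The central step is to show that $K$ is the transformation kernel of some
potential. We insert the known $K$ into the right-hand side of \eqref{KQ}, which
makes the problem linear in $Q$.

\begin{theorem}\label{TF}
There is exactly one $Q\in L_2((-1,1),M_r)$ with $X_QSX_Q^*=\Id$. It is
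symmetric, and
\begin{equation}\label{Qform}
Q(x)=-2i\sgn x\;\rho_K(x,-x).
\end{equation}
\end{theorem}

\begin{proof}
Write $\rho:=\rho_K$. For an arbitrary $Q\in L_2((-1,1),M_r)$ put
$$
L:=K_Q^0+V_QK\in G.
$$
By Lemmas~\ref{LGL} and~\ref{LX},
\begin{equation}\label{chain}
X_QSX_Q^*=\Id\iff K_Q=K\iff L=K\iff L\text{ satisfies }\eqref{GL}.
\end{equation}

We compute the left-hand side of \eqref{GL} for this $L$. By \eqref{K0} and
Fubini's theorem, for all $x$ and $t$,
\begin{multline*}
\int L(x,u)h(u-t)\,du\\
=-i\int_0^xQ(s)\Bigl[h(x-2s-t)+\int K(-s,u)h(u-t+x-s)\,du\Bigr]ds.
\end{multline*}
All the integrals converge absolutely, by the Cauchy--Schwarz inequality. The
bracket is $\rho(-s,t-x+s)$. Thus
\begin{equation}\label{Schur}
\rho_L(x,t)=h(x-t)+(V_Q\rho)(x,t),
\end{equation}
and so $L+\rho_L=K_Q^0+h(x-t)+V_Q(K+\rho)$.

Let $|t|<|x|$ and write $t=x-2\xi$, so that $\xi$ lies between $0$ and $x$. The
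integral $V_Q(K+\rho)(x,t)$ involves the values of $K+\rho$ at the points
$(-s,s-2\xi)$. If $s$ is between $\xi$ and $x$, then $|s-2\xi|<|s|$, and
$K+\rho=0$ there by \eqref{GL}. If $s$ is between $0$ and $\xi$, then
$|s-2\xi|>|s|$, and $K=0$ there. Consequently
$$
(L+\rho_L)(x,t)=-\tfrac i2\sgn\xi\;Q(\xi)+h(2\xi)
-i\int_0^\xi Q(s)\rho(-s,s-2\xi)\,ds.
$$
\emph{The right-hand side depends on $\xi$ alone.} Therefore the conditions
\eqref{chain} are equivalent to the single equation
\begin{equation}\label{Volt}
\tfrac i2\sgn\xi\;Q(\xi)=h(2\xi)-i\int_0^\xi Q(s)\rho(-s,s-2\xi)\,ds
\quad\text{for a.e. }\xi\in(-1,1).
\end{equation}
This is a linear Volterra equation of the second kind for $Q$. Its kernel
$\rho(-s,s-2\xi)$ is $h(2\xi-2s)$ plus a bounded function, so its $L_2$-norm in
$s$ is bounded uniformly in $\xi$. By Lemma~\ref{LV}, applied to the transposed
equation, \eqref{Volt} has exactly one solution in $L_2$.

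For this solution $L=K$. By \eqref{Schur} at the point $(\xi,-\xi)$, the
right-hand side of \eqref{Volt} then equals $\rho(\xi,-\xi)$. This proves
\eqref{Qform}, and the symmetry of $Q$ follows from \eqref{sym}.
\end{proof}

\subsection{Sufficiency of the conditions $(A_1)$--$(A_3)$}\label{suff}

Let $\mathfrak a$ satisfy $(A_1)$--$(A_3)$. By Lemma~\ref{LE}, $E$ is
invertible, so $S=EE^*$ is positive and invertible. Take the symmetric $Q$ of
Theorem~\ref{TF}, and let $q$ be its restriction to $(0,1)$. The operator
$Y:=X_QE$ is invertible and satisfies $YY^*=\Id$, so it is unitary. Hence the
functions
$$
f_k:=Y\epsilon_k=X_Qe_{\nu_k}v_k
$$
form an orthonormal basis of $\bL$. By Lemma~\ref{LX}, $\ell_Qf_k=\nu_kf_k$ and
$\sqrt2f_k(0)=v_k$.

It remains to check the boundary condition. Fix $k$ and put
$w:=f_k(1)-f_k(-1)$. Since $(\nu_k-\nu_l)(f_k,f_l)=0$, formula \eqref{Green}
gives
$$
f_l(1)^*f_k(1)=f_l(-1)^*f_k(-1)\qquad\text{for all }l.
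$$
Let $l\in J_n$ and $n\to\infty$. By \eqref{ends} and \eqref{A1},
$\sqrt2f_l(\pm1)=(-1)^nv_l+o(1)$, and so $v_l^*w\to0$. Since the $v_l$ and the
$d_n$ are bounded,
$$
w=\lim_{n\to\infty}B_nw=\lim_{n\to\infty}\sum_{l\in J_n}v_lv_l^*w=0.
$$
Thus $(f_k)$ is an orthonormal basis of eigenfunctions of $T_q$. The eigenvalues
of $T_q$ are therefore exactly the $\lambda_j$, and Lemma~\ref{LN} gives
$\alpha_j(q)=\alpha_j$. So $\mathfrak a=\mathfrak a_q$, and Theorem~\ref{Th1} is
proved.\hspace*{\fill}$\Box$

\subsection{Uniqueness and reconstruction: proof of Theorems \ref{Th2} and \ref{Th4}}

Let $\mathfrak a=\mathfrak a_q$. By \eqref{XEY} and \eqref{S}, $S$ is positive
and invertible, and $X_QSX_Q^*=\Id$. The operator $S$ depends only on
$\mathfrak a$, so Theorem~\ref{TF} shows that $\mathfrak a$ determines $q$. This
proves Theorem~\ref{Th2}.

For $x>0$, the substitution $R(x,t)=2K(x,2t-x)$ turns the Gelfand--Levitan
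equation \eqref{GL} into the Krein equation \eqref{Krein}. The latter is
therefore uniquely solvable, and \eqref{Qform} becomes
$$
q(x)=-i\Bigl(H(x)+\int_0^xR(x,s)H(s)\,ds\Bigr)=iR(x,0).
$$
This proves Theorem~\ref{Th4}.\hspace*{\fill}$\Box$

\appendix

\section{Triangular kernels}\label{app}

We denote by $G$ the Banach space of continuous mappings $x\mapsto K(x,\cdot)$
from $[-1,1]$ to $L_2(\mathbb R,M_r)$ such that $K(x,t)=0$ for $|t|>|x|$. The
norm is $\max_x\|K(x,\cdot)\|_{L_2}$, and elements of $G$ are represented by
measurable functions of $(x,t)$. A script letter denotes the integral operator
in $\bL$ with the corresponding kernel.

We call a Hilbert--Schmidt operator in $\bL$ \emph{lower triangular} if its
kernel vanishes a.e.\ for $|t|>|x|$, and \emph{upper triangular} if its kernel
vanishes a.e.\ for $|t|<|x|$. Each class is an algebra, closed in the
Hilbert--Schmidt norm. Taking adjoints interchanges the two classes, and only
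the zero operator belongs to both.

\begin{lemma}\label{LV}
Let $N:(-1,1)^2\to M_r$ be measurable, with $N(x,t)=0$ for $|t|>|x|$ and
$\int\|N(x,t)\|^2dt\le C$ for all $x$. Then $\Id+\mathscr N$ is invertible, and
$(\Id+\mathscr N)^{-1}-\Id$ is a lower triangular Hilbert--Schmidt operator.
\end{lemma}

\begin{proof}
For $f\in\bL$ put $p_n(b):=\int_{-b}^b|\mathscr N^nf|^2dx$. The Cauchy--Schwarz
inequality gives $p_n(b)\le2C\int_0^bp_{n-1}(s)\,ds$. Hence
$\|\mathscr N^n\|^2\le(2C)^n/n!$. Since $\mathscr N$ is Hilbert--Schmidt, the
series $\sum_{n\ge1}(-\mathscr N)^n$ converges in the Hilbert--Schmidt norm, and
its terms are lower triangular.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHM}
S.~Albeverio, R.~Hryniv, Ya.~Mykytyuk, Inverse spectral problems for Dirac
operators with summable potentials, Russ. J. Math. Phys. 12 (2005), 406--423;
arXiv:math/0701158.

\bibitem{B}
N.~P.~Bondarenko, Inverse problem solution and spectral data characterization
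for the matrix Sturm--Liouville operator with singular potential,
arXiv:2007.07299.

\bibitem{BLK}
A.~M.~Bruckstein, B.~C.~Levy, T.~Kailath, Differential methods in inverse
scattering, SIAM J. Appl. Math. 45 (1985), 312--335.

\bibitem{D}
S.~A.~Denisov, Continuous analogs of polynomials orthogonal on the unit circle.
Krein systems, arXiv:0908.4049.

\bibitem{GL}
M.~G.~Gasymov, B.~M.~Levitan, The inverse problem for the Dirac system, Dokl.
Akad. Nauk SSSR 167 (1966), 967--970.

\bibitem{GK}
I.~C.~Gohberg, M.~G.~Krein, Theory and Applications of Volterra Operators in
Hilbert Space, Amer. Math. Soc., Providence, 1970.

\bibitem{Kato}
T.~Kato, Perturbation Theory for Linear Operators, 2nd ed., Springer, Berlin,
1976.

\bibitem{Krein}
M.~G.~Krein, On the theory of accelerants and $S$-matrices of canonical
differential systems, Dokl. Akad. Nauk SSSR 111 (1956), 1167--1170.

\bibitem{MP}
Ya.~V.~Mykytyuk, D.~V.~Puyda, Inverse spectral problems for Dirac operators on a
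finite interval, arXiv:1101.2302.

\bibitem{MP2}
Ya.~V.~Mykytyuk, D.~V.~Puyda, On the accelerants of non-self-adjoint Dirac
operators, arXiv:1410.3210.

\bibitem{MT}
Ya.~V.~Mykytyuk, N.~S.~Trush, Inverse spectral problems for Sturm--Liouville
operators with matrix-valued potentials, arXiv:0907.5217.

\bibitem{P}
D.~V.~Puyda, Inverse spectral problems for Dirac operators with summable
matrix-valued potentials, arXiv:1205.2250.

\bibitem{S1}
A.~Sakhnovich, Inverse problem for Dirac systems with locally square-summable
potentials and rectangular Weyl functions, J. Spectr. Theory 5 (2015), 547--569.

\bibitem{S2}
A.~Sakhnovich, Dirac systems with locally square-integrable potentials: direct
and inverse problems for the spectral functions, arXiv:2306.12976.

\end{thebibliography}

\end{document}
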